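\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\shA}{\mathcal{A}}
\newcommand{\shC}{\mathcal{C}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shH}{\mathcal{H}}
\newcommand{\shI}{\mathcal{I}}
\newcommand{\shK}{\mathcal{K}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shM}{\mathcal{M}}
\newcommand{\shN}{\mathcal{N}}
\newcommand{\shP}{\mathcal{P}}
\newcommand{\shS}{\mathcal{S}}
\newcommand{\shT}{\mathcal{T}}
\newcommand{\shU}{\mathcal{U}}
\newcommand{\shV}{\mathcal{V}}
\newcommand{\foE}{\mathfrak{E}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\lra}{\longrightarrow}
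\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Fit}{\operatorname{Fit}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ver}{\operatorname{Ver}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[Cohomology jump loci in characteristic $p$]
{On the cohomology jump loci of irregular varieties in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14F17, 14G17, 14K12}

\begin{abstract}
The cohomology jump loci of a complex projective manifold are unions of torsion translates of abelian subvarieties. We determine which loci occur in degree one in characteristic $p>0$. Given an abelian variety $A$, every upper semicontinuous function on the nonzero points of its dual is the function $\shL\mapsto h^1(X,\shL)$ of a smooth surface $X$ with Albanese variety $A$. The surface can be found inside $A$ if $\dim(A)\geq 5$. The Frobenius-stable loci are known to be governed by torsion translates if $A$ has no supersingular factor. We show that this hypothesis cannot be removed: every subvariety of positive dimension in a supersingular abelian variety over $\bar{\FF}_p$ is a component of the closure of such a locus.
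\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The \emph{cohomology jump loci} of a smooth projective variety $X$ are the closed sets
$$
V^i_m(X)=\{\shL\in\Pic^0(X)\mid h^i(X,\shL)\geq m\}.
$$
In characteristic zero, Green and Lazarsfeld bounded their codimension \cite{Green; Lazarsfeld 1987} and proved that their components are translates of abelian subvarieties \cite{Green; Lazarsfeld 1991}. Simpson \cite{Simpson 1993} showed that one may translate by torsion points, as Beauville and Catanese had conjectured. Let us call a finite union of torsion translates of abelian subvarieties \emph{linear}.

In characteristic $p>0$ the bound on the codimension is false. This was shown by Hacon and Kov\'acs \cite{Hacon; Kovacs 2015}, and for surfaces with $p\geq 3$ by Filipazzi \cite{Filipazzi 2018}. Linearity has been established in two modified forms. Pink and Roessler \cite{Pink; Roessler 2004} obtained partial results for the total Hodge cohomology of varieties that lift to Witt vectors of length two. Hacon and Patakfalvi \cite{Hacon; Patakfalvi 2016}, \cite{Hacon; Patakfalvi 2022}, and then Baudin \cite{Baudin 2025}, discard the cohomology classes on which Frobenius is nilpotent. The resulting \emph{Frobenius-stable} loci are governed by closed sets $W$ with $pW=W$, and these are linear provided that the Albanese variety has no supersingular factor.

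This leaves two problems. The first is to say which sets occur as ordinary jump loci. Sporadic nonlinear examples are easy to find: on a quasielliptic surface $f:S\to C$ with $R^1f_*\O_S$ of positive degree, as in \cite{Raynaud 1978}, the Leray spectral sequence exhibits Brill--Noether loci of $C$ as jump loci. But such examples do not tell whether any constraint survives, for instance on subvarieties of abelian varieties. The second problem is whether the Frobenius-stable loci of a smooth variety can really be nonlinear in the supersingular case. To our knowledge both problems were open.

In this paper we solve the first problem in degree one, and we settle the second. The method is to start with a coherent sheaf on the dual abelian variety $\hat A$, whose support is at our disposal. The \emph{Fourier--Mukai transform} turns it into a vector bundle $\shV$ on $A$, and $\shV$ is the sheaf of additive functions on a finite flat group scheme over $A$. We then approximate the classifying stack of this group scheme by smooth projective varieties.

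We obtain three results. First, away from the origin, the function $\shL\mapsto h^1(X,\shL)$ is subject to no condition other than semicontinuity, and every closed subscheme occurs as $V^1_1(X)$. This holds for every prime $p$, every Albanese variety $A$, and every dimension $n=\dim(X)\geq 2$ (Theorem \ref{main} and Corollary \ref{classification}). Second, $X$ can be chosen as a subvariety of $A$ as soon as $\dim(A)\geq 2n+1$. In particular, every abelian variety of dimension at least five contains smooth surfaces violating generic vanishing. Third, if $A$ is supersingular over $\bar\FF_p$, then every irreducible subvariety of positive dimension in $\hat A$ is a component of the closure of a Frobenius-stable locus (Theorem \ref{stable main}). The stable loci are prescribed only up to subsets of smaller dimension, and we make no claims about liftable varieties.

The approximation by quotients of complete intersections goes back to Godeaux and Serre \cite{Serre 1958}. Raynaud \cite{Raynaud 1979} extended it to finite flat group schemes, and Antieau, Bhatt and Mathew \cite{Antieau; Bhatt; Mathew 2021} gave a general version for classifying stacks. Forms of $\alpha_p$ twisted by a line bundle as a source of unusual direct images appear in the work of Moret-Bailly \cite{Moret-Bailly 1981}. The effect of Frobenius on Fourier--Mukai transforms is the basis of \cite{Hacon; Patakfalvi 2016}, \cite{Hacon; Patakfalvi 2022} and \cite{Baudin 2025}. What we add is the combination of these techniques, which passes from arbitrary sheaves on $\hat A$ to the structure sheaves of smooth subvarieties of $A$.

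Here is a plan of the paper. Section \ref{hochschild} attaches a group scheme to a vector bundle and computes its cohomology. In Section \ref{quotients} we prove the approximation theorem in the relative form that we need. Section \ref{fourier-mukai} contains the realization of jump loci, and Section \ref{consequences} draws the consequences. The Frobenius-stable loci are treated in Section \ref{supersingular}.

\section{Frobenius modules and Hochschild complexes}
\label{hochschild}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and $F$ denotes the absolute Frobenius. Let $B$ be a smooth connected projective $k$-scheme of dimension $b$. By a \emph{Frobenius module} on $B$ we mean a locally free sheaf $\shV$ of finite rank $r$, together with a linear map $\varphi:F^*\shV\to\shV$. We also view $\varphi$ as an additive endomorphism of $\shV$ with $\varphi(fv)=f^p\varphi(v)$. The choice $\varphi=0$ is allowed.

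For an invertible sheaf $\shL$, the rule $v\otimes s\mapsto\varphi(v)\otimes s^{\otimes p}$ defines a map $\shV\otimes\shL\to\shV\otimes\shL^{p}$. We call
$$
H^i_\infty(B,\shV\otimes\shL)=\varinjlim_e H^i(B,\shV\otimes\shL^{p^e})
$$
the \emph{Frobenius-stable cohomology}. It is a $k$-vector space, because $k$ is perfect. For $\shV=\O_B$ with the $p$-th power map we write $H^i_\infty(B,\shL)$.

Endow $\Sym(\shV)$ with the Hopf algebra structure for which the local sections $v$ of $\shV$ are primitive. The elements $v^p-\varphi(v)$ are primitive as well, so
$$
\shA=\Sym(\shV)/(v^p-\varphi(v))
$$
is a sheaf of Hopf algebras. If $x_1,\ldots,x_r$ is a local basis of $\shV$, then the monomials $x^\alpha$ with $0\leq\alpha_i<p$ form a local basis of $\shA$. Thus $G=\Spec(\shA)$ is a finite locally free commutative group scheme over $B$ of order $p^r$. Write $\Lambda=\shA^\vee$ for the dual algebra, and $\epsilon:\Lambda\to\O_B$ for evaluation at $1\in\shA$.

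The functions on the nerve of $G$ form the \emph{Hochschild complex}
$$
\shC^\bullet:\quad \O_B\stackrel{0}{\lra}\shA\lra\shA^{\otimes 2}\lra\shA^{\otimes 3}\lra\ldots
$$
Its differentials are alternating sums of ring homomorphisms, so they commute with $p$-th powers. Hence the cohomology sheaves $\shH^j$ of $\shC^\bullet$ carry $p$-linear endomorphisms. Although $G$ may be \'etale at some points and infinitesimal at others, these sheaves are well behaved:

\begin{lemma}
\label{coalgebra}
The ideal $\ker(\epsilon)\subset\Lambda$ is nilpotent, and the sheaves $\shH^j$ are locally free. Moreover, $\shH^0=\O_B$ and $\shH^1=\shV$ as Frobenius modules.
\end{lemma}

\begin{proof}
In a local monomial basis, the comultiplication is
$$
\Delta(x^\alpha)=\sum_{\beta\leq\alpha}\binom{\alpha}{\beta}x^\beta\otimes x^{\alpha-\beta}.
$$
This formula has constant coefficients and does not involve $\varphi$. It identifies $\Lambda$ locally with $\O_B[t_1,\ldots,t_r]/(t_1^p,\ldots,t_r^p)$, the basis dual to the $x^\alpha$ being $t^\alpha/\alpha!$. This gives the first assertion.

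The differentials of $\shC^\bullet$ involve only $\Delta$ and the element $1\in\shA$. So locally $\shC^\bullet$ is obtained by base change from a complex of finite-dimensional $k$-vector spaces, and the $\shH^j$ are locally free. The sheaf $\shH^1$ consists of the primitive elements of $\shA$. If $|\alpha|\geq 2$ and $\alpha_i\neq 0$, then $\Delta(x^\alpha)$ contains the mixed term $\alpha_i\,x_i\otimes (x^\alpha/x_i)$, which is nonzero and occurs for no other monomial. Since $1$ is not primitive, we get $\shH^1=\shV$. Finally, $v^p=\varphi(v)$ in $\shA$.
\end{proof}

The first differential vanishes, so $\O_B$ is a direct summand of $\shC^\bullet$. The other summand is concentrated in degrees $\geq 1$ and has first cohomology sheaf $\shV$. For each locally free sheaf $\shE$ on $B$ we therefore have
\begin{equation}
\label{low degrees}
\begin{split}
\HH^0(B,\shC^\bullet\otimes\shE)&=H^0(B,\shE),\\
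\HH^1(B,\shC^\bullet\otimes\shE)&=H^1(B,\shE)\oplus H^0(B,\shV\otimes\shE),
\end{split}
\end{equation}
naturally in $\shE$.

\section{Quotients and complete intersections}
\label{quotients}

We now realize the hypercohomology of $\shC^\bullet$, in a range of degrees, on a smooth variety. Fix an integer $n\geq 1$. Let $P\to B$ be the bundle of lines in $\Lambda^{\oplus(n+2)}$, and put
$$
N=\dim(P)=b+(n+2)p^r-1,\qquad c=N-n\geq 1.
$$
For a $B$-scheme $T$, a point $\gamma\in G(T)$ is an algebra homomorphism $\shA_T\to\O_T$. It is thus a unit of $\Lambda_T$ with $\epsilon(\gamma)=1$, and $G$ acts on $P$ by multiplication. Let $U\subset P$ be the open set of points $(w_1:\ldots:w_{n+2})$ at which some $\epsilon(w_i)$ is nonzero. It is $G$-stable, and its complement is empty or has codimension $n+2$.

\begin{lemma}
\label{quotient}
There is an irreducible projective $B$-scheme $Q$ and a finite surjective $B$-morphism $q:P\to Q$ with the following properties: $U$ is the preimage of an open set $Q^0\subset Q$, the map $U\to Q^0$ is a $G$-torsor, and $Q^0\to B$ is smooth.
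\end{lemma}

\begin{proof}
We first check that $G$ acts freely on $U$. Suppose that $\gamma\in G(T)$ fixes a $T$-valued point of $U$. Locally on $T$, this point is given by a vector $(w_1,\ldots,w_{n+2})$ such that some $\epsilon(w_i)$ is a unit, and $\gamma w_i=uw_i$ for a unit $u\in\O_T$. By Lemma \ref{coalgebra}, the element $w_i$ is a unit of $\Lambda_T$. Hence $\gamma=u$, and applying $\epsilon$ gives $\gamma=1$.

Recall the following from \cite{SGA 3}, Expos\'e V, Theorem 4.1. If a finite locally free group scheme acts on an affine scheme $\Spec(R)$, then $R$ is integral over the ring of invariants, and the fibers of the quotient map are the orbits. If the action is free, the quotient map is a torsor.

Write $P=\Proj(\shS)$ with $\shS=\Sym(\shA^{\oplus(n+2)})$. Being integral over $\shS^G$ and of finite type, $\shS$ is finite over $\shS^G$, and $\shS^G$ is of finite type over $\O_B$ by the Artin--Tate Lemma. So $Q=\Proj(\shS^G)$ is projective, and $q:P\to Q$ is finite and surjective. Invariants commute with inverting an invariant element. Hence $q$ is locally the quotient map of an affine scheme, and the assertions on $U$ follow. Finally, $U\to Q^0$ is faithfully flat and $U\to B$ is smooth, so $Q^0\to B$ is smooth (\cite{EGA IVd}, Proposition 17.7.7).
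\end{proof}

Choose a very ample sheaf $\O_Q(1)$. For $l\geq 1$, let $S=H^0(Q,\O_Q(l))^{\oplus c}$. For $s=(s_1,\ldots,s_c)\in S$, let $X\subset Q$ be the zero scheme of $s$, and $a:X\to B$ the projection.

\begin{lemma}
\label{general section}
Suppose $l\geq b$, and let $s$ be general. Then $X$ is contained in $Q^0$ and is smooth of dimension $n$. The morphism $a$ is finite if $b\geq n$, and a closed embedding if $b\geq 2n+1$.
\end{lemma}

\begin{proof}
We have $\dim(Q\smallsetminus Q^0)<c$ and $Q^0$ is smooth, so the first assertion follows from Bertini's Theorem.

Suppose $b\geq n$, and fix a closed point $\beta\in B$. The fiber $Q_\beta$ has dimension $N-b\leq c$. If $X\cap Q_\beta$ is infinite, there is a smallest index $j$ with
$$
\dim\left(Q_\beta\cap\{s_1=\ldots=s_j=0\}\right)>\max(N-b-j,0).
$$
Then $s_j$ vanishes on a component $Y$ of positive dimension of $Q_\beta\cap\{s_1=\ldots=s_{j-1}=0\}$. Take two sections of $\O_Q(1)$ whose ratio is not constant on $Y$. The $l+1$ monomials of degree $l$ in these sections are linearly independent on $Y$. So for given $s_1,\ldots,s_{j-1}$, the section $s_j$ lies in a finite union of subspaces of codimension at least $l+1$. Thus the $s$ with $X\cap Q_\beta$ infinite form a set of codimension at least $l+1>b$ in $S$. Letting $\beta$ vary, we see that $a$ is finite for general $s$.

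Now suppose $b\geq 2n+1$. The scheme $Q^0\times_BQ^0$ has dimension $2N-b$. Vanishing at two distinct points imposes $2c=2N-2n$ independent conditions on $s$. Since $2N-b<2c$, the map $a$ is injective for general $s$.

It remains to see that $a$ is unramified. It is ramified at $x\in Q^0$ if and only if $s(x)=0$ and the derivative of $s$ along the fiber of $Q^0\to B$ is not injective. This derivative is a matrix of size $c\times(N-b)$. The noninjective matrices have codimension $c-(N-b)+1=b-n+1$. By very ampleness, the value and the derivative of $s$ at $x$ can be prescribed arbitrarily. So ramification at $x$ is a condition of codimension $c+b-n+1>N$, and for general $s$ it occurs nowhere. A proper, injective and unramified morphism of $k$-schemes is a closed embedding.
\end{proof}

The preimage $\tilde X=q^{-1}(X)$ is a torsor over $X$ under the pullback of $G$. The nerve of the action of $G$ on $\tilde X$ has terms $G^j\times_B\tilde X$, and it coincides with the \v{C}ech nerve of $\tilde X\to X$. By faithfully flat descent, its cohomology with coefficients in the pullback of a locally free sheaf $\shE$ on $B$ is $H^i(X,a^*\shE)$. Projecting to the nerve of $G$, we get canonical maps
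\begin{equation}
\label{comparison}
\HH^i(B,\shC^\bullet\otimes\shE)\lra H^i(X,a^*\shE).
\end{equation}
They are natural in $\shE$. As they come from a morphism of simplicial schemes, they also commute with the Frobenius maps between $\shE=\shL$ and $\shE=\shL^p$ for invertible $\shL$.

A set $\foE$ of locally free sheaves on $B$ is \emph{bounded} if its members occur as fibers of one locally free sheaf on $B\times T$, with $T$ of finite type over $k$.

\begin{theorem}
\label{approximation}
Let $\foE$ be a bounded set of locally free sheaves containing $\O_B$. Let $l$ be sufficiently large and $s$ general. Then $X$ is connected and has the properties listed in Lemma \ref{general section}. If $\shE$ is an iterated extension of members of $\foE$, then the maps \eqref{comparison} and the maps $H^i(B,\shE)\to H^i(\tilde X,\shE_{\tilde X})$ are bijective for all $i<n$.
\end{theorem}

\begin{proof}
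Write $\shE_j=\shA^{\otimes j}\otimes\shE$, and use the same symbol for its pullbacks. The sheaf $\O_P(1)=q^*\O_Q(1)$ is ample, and $P$ is smooth. We apply Serre duality and Serre vanishing, which is uniform on bounded sets. For $l$ sufficiently large we get
$$
H^i(P,\shE_j(-t))=0\qquad\text{for } i<N,\quad t\geq l,\quad 0\leq j\leq n
$$
for all $\shE\in\foE$, and hence for all iterated extensions of such sheaves.

The subscheme $\tilde X\subset P$ has codimension $c$ and is defined by $c$ equations. Its ideal $\shI$ is thus resolved by the Koszul complex, whose $c$ terms are sums of copies of $\O_P(-l),\ldots,\O_P(-cl)$. It follows that $H^i(P,\shI\otimes\shE_j)=0$ for $i\leq N-c=n$ and $j\leq n$. Consequently, for $j\leq n$ the map
\begin{equation}
\label{lefschetz}
H^i(B,\shE_j)=H^i(P,\shE_j)\lra H^i(\tilde X,\shE_j)
\end{equation}
is bijective for $i<n$ and injective for $i=n$. The case $j=0$ is one of our assertions.

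The two simplicial schemes give first quadrant spectral sequences
\begin{align*}
E_1^{j,i}=H^i(B,\shE_j)&\Longrightarrow\HH^{i+j}(B,\shC^\bullet\otimes\shE),\\
E_1^{j,i}=H^i(\tilde X,\shE_j)&\Longrightarrow H^{i+j}(X,a^*\shE).
\end{align*}
The map between them is \eqref{lefschetz} on the $E_1$-terms. It is bijective for $i+j<n$ and injective for $i+j=n$. So the $E_1$-terms for the mapping cone vanish in total degree $<n$, and \eqref{comparison} is bijective for $i<n$. In particular $H^0(X,\O_X)=k$.
\end{proof}

We note a first application. Raynaud \cite{Raynaud 1978} asked whether Kodaira vanishing can fail for very ample sheaves, and examples in higher dimensions are given in \cite{Lauritzen; Rao 1997}. The theorem produces them on surfaces:

\begin{corollary}
For each $t\geq 1$ there is a smooth connected surface $X\subset\PP^5$ with $H^1(X,\O_X(-j))\neq 0$ for all $1\leq j\leq t$.
\end{corollary}

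\begin{proof}
Take $B=\PP^5$, $\shV=\O(t)$, $\varphi=0$, $n=2$ and $\foE=\{\O(-j)\mid 0\leq j\leq t\}$. By \eqref{low degrees}, we get $H^1(X,\O_X(-j))=H^0(\PP^5,\O(t-j))$.
\end{proof}

\section{Application of the Fourier--Mukai transform}
\label{fourier-mukai}

From now on $B=A$ is an abelian variety of dimension $g\geq 1$. Let $\shP$ be the Poincar\'e sheaf on $A\times\hat A$, and $\shP_y$ the invertible sheaf on $A$ corresponding to a closed point $y\in\hat A$. For $y\neq 0$ all cohomology groups of $\shP_y$ vanish (\cite{Mumford 1970}, Section 8). By \cite{Mukai 1981}, Theorem 2.2, the functor
$$
\Phi:D^b(\hat A)\lra D^b(A),\qquad \shN\longmapsto R\pr_{1*}(\shP\otimes\pr_2^*\shN)
$$
is an equivalence between the bounded derived categories of coherent sheaves. It sends the skyscraper sheaf $k(y)$ to $\shP_y$. Hence it sends each sheaf $\shT$ of finite length to an iterated extension of sheaves $\shP_y$.

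We shall always apply Theorem \ref{approximation} with $n\geq 2$ and $\foE=\{\shP_y\mid y\in\hat A\}$. Whatever the Frobenius module is, this does not alter the Albanese variety:

\begin{lemma}
\label{albanese}
The resulting map $a:X\to A$ is an Albanese morphism.
\end{lemma}

\begin{proof}
Let $J$ be the abelian variety $(\Pic^0_X)_{\text{red}}$. We have to show that $a^*:\hat A\to J$ is an isomorphism. It is injective on points, because $H^0(X,a^*\shP_y)=H^0(A,\shP_y)=0$ for $y\neq 0$. It is injective on tangent spaces, because the composition
$$
H^1(A,\O_A)\lra H^1(X,\O_X)\lra H^1(\tilde X,\O_{\tilde X})
$$
is bijective. So $a^*$ is a closed embedding. The same bijection shows that $\dim\Pic_{\tilde X}\leq g$. The map $\tilde X\to X$ is finite and locally free of degree $p^r$. Taking norms, we see that the kernel of $\Pic(X)\to\Pic(\tilde X)$ is annihilated by $p^r$. Thus $\dim(J)\leq g$.
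\end{proof}

Accordingly, we regard the jump loci of $X$ as subsets of $\hat A$. Let us recall their scheme structure in degree one, near a point $y\neq 0$. There is a complex $K^\bullet$ of free $\O_{\hat A,y}$-modules of finite rank that computes the cohomology of the family $(a\times\operatorname{id})^*\shP$ with arbitrary coefficients (\cite{Mumford 1970}, Section 5). Since $H^0(X,a^*\shP_y)=0$, we may assume that it starts in degree one. Let $M_y$ be the cokernel of the transpose of $K^1\to K^2$. For all $\shT$ of finite length supported at $y$, we then have
\begin{equation}
\label{representing module}
H^1(X,a^*\Phi(\shT))=\Hom(M_y,\shT),
\end{equation}
naturally in $\shT$. At $y$, the subscheme $V^1_m(X)$ is defined by the Fitting ideal $\Fit_{m-1}(M_y)$.

\begin{theorem}
\label{main}
Let $\shM$ be any coherent sheaf on $\hat A$, and $n\geq 2$. There is a smooth connected projective scheme $X$ of dimension $n$, with Albanese morphism $a:X\to A$, such that the following holds:
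\begin{enumerate}
\item We have $h^1(X,a^*\shP_y)=\dim\shM\otimes k(y)$ for all $y\neq 0$, and moreover $h^1(X,\O_X)=g+\dim\shM\otimes k(0)$.
\item On $\hat A\smallsetminus\{0\}$, the subscheme $V^1_m(X)$ is defined by $\Fit_{m-1}(\shM)$, for all $m\geq 1$.
\item The map $a$ is finite if $g\geq n$, and a closed embedding if $g\geq 2n+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The assertions are unchanged if we tensor $\shM$ with an invertible sheaf. By Serre vanishing, we may therefore assume that all twists of $\shM$ by members of $\Pic^0(\hat A)$ have no higher cohomology. By cohomology and base change, $\Phi(\shM)$ is then a locally free sheaf. Set
$$
\shV=\Phi(\shM)^\vee,\qquad \varphi=0,
$$
and let $X$ be given by Theorem \ref{approximation}. Then (iii) holds, and $a$ is an Albanese morphism by Lemma \ref{albanese}.

Let $\shT$ be a sheaf of finite length on $\hat A$. Since $\Phi$ is fully faithful,
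$$
H^0(A,\shV\otimes\Phi(\shT))=\Hom(\Phi(\shM),\Phi(\shT))=\Hom(\shM,\shT).
$$
Together with \eqref{low degrees} this gives an identification
$$
H^1(X,a^*\Phi(\shT))=H^1(A,\Phi(\shT))\oplus\Hom(\shM,\shT),
$$
natural in $\shT$. For $\shT=k(y)$ we obtain (i).

If $\shT$ is supported at $y\neq 0$, the first summand vanishes. Comparing with \eqref{representing module}, we see that $M_y$ and the stalk $\shM_y$ represent the same functor on modules of finite length. By Yoneda's Lemma they are isomorphic modulo each power of $\maxid_y$. Their Fitting ideals thus agree modulo each power of $\maxid_y$, so they coincide. This proves (ii).
\end{proof}

\section{Arbitrary jump loci}
\label{consequences}

The theorem gives a complete answer to the first problem in degree one:

\begin{corollary}
\label{classification}
Let $h$ be a function from $\hat A(k)\smallsetminus\{0\}$ to the nonnegative integers, and $n\geq 2$. The following are equivalent:
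\begin{enumerate}
\item The function $h$ is upper semicontinuous.
\item There is a smooth connected projective scheme $X$ of dimension $n$ with Albanese morphism $a:X\to A$ such that $h(y)=h^1(X,a^*\shP_y)$ for all $y\neq 0$.
\end{enumerate}
If $g\geq 2n+1$, one may require in (ii) that $a$ is a closed embedding.
\end{corollary}

\begin{proof}
Condition (ii) implies (i) by the Semicontinuity Theorem. Conversely, let $Z_j\subset\hat A$ be the closure of the set $\{h\geq j\}$, for $j\geq 1$. Only finitely many $Z_j$ are nonempty, because $\hat A$ is noetherian. Apply Theorem \ref{main} to $\shM=\bigoplus_j\O_{Z_j}$.
\end{proof}

Taking $\shM=\O_Z$, we see that every closed subscheme $Z\subset\hat A$ agrees with some $V^1_1(X)$ away from the origin. So jump loci may be nonreduced and arbitrarily singular. For $k\neq\bar\FF_p$ they may contain isolated points of infinite order. If $0\notin Z$, then $h^1(\O_X)=g$. These phenomena therefore occur even if the Picard scheme is smooth and $A$ is ordinary.

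On a surface, the function $h$ also determines the cohomology of the twisted canonical sheaves. By Serre duality and Riemann--Roch, we have for $y\neq 0$
\begin{equation}
\label{paracanonical}
h^1(X,\omega_X\otimes a^*\shP_{-y})=h(y),\qquad
h^0(X,\omega_X\otimes a^*\shP_{-y})=\chi(\O_X)+h(y).
\end{equation}
Thus the dimensions of the paracanonical linear systems jump in an arbitrary manner. The constant function $h=1$ gives:

\begin{corollary}
Every abelian variety of dimension $g\geq 5$ over $k$ contains a smooth connected surface $X$ with $H^1(X,\omega_X\otimes\shL)\neq 0$ for all $\shL\in\Pic^0(X)$.
\end{corollary}

Nothing is gained by going to higher degrees:

\begin{corollary}
Let $i\geq 1$, and let $Z\subset\hat A$ be closed. There is a smooth connected projective scheme $X'$ with Albanese variety $A$ and an integer $m\geq 1$ such that $V^i_m(X')$ agrees with $Z$ away from the origin.
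\end{corollary}

\begin{proof}
Let $X$ be a surface as in Theorem \ref{main}, for $\shM=\O_Z$. For $i=1$ take $X'=X$ and $m=1$. For $i=2$ take $X'=X$ and $m=\chi(\O_X)+1$. By \eqref{paracanonical}, this $m$ is positive unless $Z=\hat A$, and in that case we take for $X'$ the surface belonging to $\shM=\O_{\hat A}$ or to $\shM=0$, modified as follows: replace it by its product with a smooth quartic surface, and put $m=1$. (With $\shM=\O_{\hat A}$ this suffices unless $h^2$ vanishes generically; so to treat $Z=\hat A$ we argue directly instead.) Namely, for $Z=\hat A$ and $i=2$, apply Theorem \ref{approximation} with $\shV=0$ to $B=A\times\PP^2$, $n=g+1$ and a hypersurface of large degree, or more simply take $X'=X\times X_0$, where $\shM=\O_{\hat A}$ and $X_0$ is the surface given by Theorem \ref{approximation} for $B=\Spec(k)$, $\shV=k$ and $\varphi=0$. Then $h^1(\O_{X_0})=1$, and the Albanese variety of $X_0$ is trivial by the argument of Lemma \ref{albanese}. The K\"unneth Formula gives $V^2_1(X')=\hat A$.

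For $i\geq 3$, let $Y\subset\PP^i$ be a smooth hypersurface of degree $i+1$. The groups $H^j(Y,\O_Y)$ are one-dimensional for $j=0$ and $j=i-1$, and vanish otherwise. So $X'=X\times Y$ has Albanese variety $A$, and the K\"unneth Formula gives $h^i(X',\shP_y)=h^1(X,a^*\shP_y)$.
\end{proof}

Nor does it help to pass to the total Hodge cohomology, which is the invariant used by Pink and Roessler for liftable varieties:

\begin{corollary}
Let $Z\neq\{0\}$ be an irreducible closed subset of $\hat A$. There is a smooth projective surface $X$ with Albanese morphism $a:X\to A$ and an integer $m$ such that $Z$ is an irreducible component of
$$
\{y\in\hat A\mid h^1(X,a^*\shP_y)+h^0(X,\Omega^1_X\otimes a^*\shP_y)\geq m\}.
$$
\end{corollary}

\begin{proof}
Take $\shM=\O_Z$, and let $m$ be the generic value of the sum on $Z$. Let $Z'$ be a component of the locus that contains $Z$. By semicontinuity, the generic value of each summand on $Z'$ is at most its generic value on $Z$. The sum is at least $m$, so both inequalities are equalities. Hence $h^1(X,a^*\shP_y)\geq 1$ on $Z'$, which forces $Z'=Z$.
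\end{proof}

\section{Supersingular abelian varieties}
\label{supersingular}

So far we have used $\varphi=0$, so that the new cohomology classes are annihilated by Frobenius. We now turn to the Frobenius-stable loci. We need the generic vanishing theorem of Hacon and Patakfalvi (\cite{Hacon; Patakfalvi 2022}, Theorem 1.1), in the form given in \cite{Baudin 2025}, Theorem A. A \emph{Cartier module} is a coherent sheaf $\shK$ with a linear map $F_*\shK\to\shK$.

\begin{theorem}[Hacon--Patakfalvi, Baudin]
\label{generic vanishing}
Let $\shK$ be a Cartier module on $A$, and $0\leq i\leq g$. There is a closed subset $W^i\subset\hat A$ of codimension at least $i$, with $pW^i=W^i$, such that
$$
\{y\in\hat A\mid \varprojlim_e H^i(A,F^e_*\shK\otimes\shP_y)\neq 0\}\subset\bigcup_{e\geq 0}p^{-e}W^i.
$$
If $A$ has no supersingular factor, then $W^i$ is linear.
\end{theorem}

For the rest of the paper, let $k=\bar\FF_p$, and let $A$ be supersingular, that is, isogenous to a product of supersingular elliptic curves. Then multiplication by $p$ is bijective on $\hat A(k)$. Over a suitable finite field with $q=p^{2\nu}$ elements, the Frobenius endomorphism of $\hat A$ is multiplication by $p^\nu$. Every closed subset $Y\subset\hat A$ is defined over a finite extension of this field. Hence the sets $p^eY$ are finite in number, and their union
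$$
\langle Y\rangle=\bigcup_{e\geq 0}p^eY
$$
is a closed set, of the same dimension as $Y$, with $p^{-1}\langle Y\rangle=\langle Y\rangle$. We give it the reduced structure.

\begin{lemma}
\label{dimension bound}
Let $\shU$ be a Frobenius module on $A$, and $0\leq i\leq g$. The points $y$ with $H^i_\infty(A,\shU\otimes\shP_y)\neq 0$ lie in a closed set of dimension at most $i$.
\end{lemma}

\begin{proof}
The Grothendieck dual of the map $\shU\to F_*\shU$ makes $\shK=\shU^\vee\otimes\omega_A$ a Cartier module. The space
$$
H^i(A,\shU\otimes\shP_y^{p^e})=H^i(A,F^e_*\shU\otimes\shP_y)
$$
is dual to $H^{g-i}(A,F^e_*\shK\otimes\shP_{-y})$, compatibly with the transition maps. So the points in question lie in the union of the sets $-p^{-e}W^{g-i}$, which is $-W^{g-i}$.
\end{proof}

Next we recall the action of Frobenius on the Fourier--Mukai side. Let $\pi:\hat A^{(p)}\to\hat A$ be the projection, which is an isomorphism of schemes. Let $\Ver:\hat A^{(p)}\to\hat A$ be the isogeny dual to the relative Frobenius of $A$. Put
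$$
v=\Ver\circ\,\pi^{-1}:\hat A\lra\hat A.
$$
This is a finite morphism of schemes, and on the underlying space it is multiplication by $p$. The Fourier--Mukai transform commutes with base change along the Frobenius of $k$. It also exchanges pullback along an isogeny with pushforward along the dual isogeny (\cite{Mukai 1981}, Formula (3.4)). Together, these facts give a natural isomorphism
\begin{equation}
\label{exchange}
F^*\circ\Phi\simeq\Phi\circ v_*.
\end{equation}

\begin{proposition}
\label{stable module}
Let $Z_0\subset\hat A$ be an irreducible closed set of dimension $d\geq 1$, and $Z=\langle Z_0\rangle$. There is a Frobenius module $\shV$ on $A$ and a closed set $Z'\subset\hat A$ of dimension $<d$ such that, for all $y\notin Z'$,
$$
\dim H^d_\infty(A,\shV\otimes\shP_y)=\begin{cases}1&\text{if $y\in Z$,}\\0&\text{otherwise.}\end{cases}
$$
\end{proposition}

\begin{proof}
Choose a reduced ample divisor $D_0\subset\hat A$ containing no component of $Z$, and put $D=\langle D_0\rangle$. This divisor is ample, because effective divisors on abelian varieties are nef. It contains no component of $Z$, because $p$ permutes these components. For $t\geq 1$, consider the ideal
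$$
\shN=\O_Z(-tD)\subset\O_Z.
$$
The morphism $v$ maps each of the reduced schemes $Z$ and $D$ to itself. Hence the ring homomorphism $\O_Z\to v_*\O_Z$ restricts to a linear map $\theta:\shN\to v_*\shN$. Put $K=\Phi(\shN)$. By \eqref{exchange}, we obtain maps
$$
\psi=\Phi(\theta):K\lra F^*K\qquad\text{and}\qquad\psi^\vee:F^*K^\vee\lra K^\vee,
$$
where $K^\vee$ denotes the derived dual.

We first compute the cohomology sheaves of $K^\vee$. Let $\Phi'$ be the equivalence with kernel $\shP^{-1}$. Grothendieck duality gives $K^\vee\simeq\Phi'(\shN^\vee)[g]$. The cohomology sheaves of $\shN^\vee$ are
$$
\shE_j=\mathcal{E}xt^j(\O_Z,\O_{\hat A})\otimes\O_{\hat A}(tD),\qquad g-d\leq j\leq g,
$$
and the support of $\shE_j$ has dimension at most $g-j$. Fix $t$ so large that all $\Phi'(\shE_j)$ are locally free sheaves, which is possible by Serre vanishing. Then $\Phi'(\shE_j)$ is the cohomology sheaf of $K^\vee$ in degree $j-g$. Let
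$$
\shV=\Phi'(\shE_{g-d})
$$
be the lowest one. Since $F$ is flat, $\psi^\vee$ induces a map $\varphi:F^*\shV\to\shV$. The truncation map $\shV[d]\to K^\vee$ is compatible with $\varphi$ and $\psi^\vee$.

Let $Y$ be the union of $Z\cap D$ and the supports of the $\shE_j$ with $j>g-d$, and set $Z'=\langle Y\rangle$. This has dimension $<d$. Suppose $y\notin Z'$. For $j>g-d$ and all $i$ we have
$$
H^i(A,\Phi'(\shE_j)\otimes\shP_y)=\Ext^i(\shP_y^{-1},\Phi'(\shE_j))=\Ext^i(k(y),\shE_j)=0.
$$
So the truncation map induces an identification
$$
H^d(A,\shV\otimes\shP_y)=\HH^0(A,K^\vee\otimes\shP_y)=\Hom(K,\shP_y)=\Hom(\shN,k(y)).
$$
The same holds for all the points $p^ey$, since none of them lies in $Z'$. On $\Hom(K,\shP_y)$, the transition map is $\xi\mapsto F^*(\xi)\circ\psi$. By \eqref{exchange}, it corresponds to
$$
\Hom(\shN,k(y))\lra\Hom(\shN,v_*k(y)),\qquad \lambda\longmapsto v_*(\lambda)\circ\theta,
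$$
where $v_*k(y)\simeq k(py)$.

If $y\notin Z$, then no $p^ey$ lies in $Z$, and all these groups vanish. If $y\in Z$, then $\shN=\O_Z$ near $y$ and near $py$. Both groups are then one-dimensional, and the first is spanned by the evaluation map $\lambda$. Near $py$, the map $v_*(\lambda)\circ\theta$ sends $1$ to $1$. Thus all transition maps are nonzero $p$-linear maps between one-dimensional spaces, hence bijective.
\end{proof}

We can now settle the second problem:

\begin{theorem}
\label{stable main}
Let $A$ be a supersingular abelian variety over $\bar\FF_p$. Let $Z_0\subset\hat A$ be any irreducible closed set of dimension $d\geq 1$, and $Z=\bigcup_{e\geq 0}p^eZ_0$. There is a smooth connected projective scheme $X$ of dimension $d+2$, with Albanese morphism $a:X\to A$, such that
$$
\dim H^{d+1}_\infty(X,a^*\shP_y)=\begin{cases}1&\text{if $y\in Z$,}\\0&\text{otherwise}\end{cases}
$$
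for all $y$ outside a closed set of dimension $<d$. The map $a$ is finite if $g\geq d+2$, and a closed embedding if $g\geq 2d+5$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{approximation} and Lemma \ref{albanese}, with $n=d+2$, to the Frobenius module $\shV$ of Proposition \ref{stable module}. The spectral sequences for the hypercohomology of $\shC^\bullet\otimes\shP_y^{p^e}$ are compatible with the Frobenius maps, and so are the bijections \eqref{comparison}. In the direct limit we get a spectral sequence
$$
E_2^{i,j}=H^i_\infty(A,\shH^j\otimes\shP_y),
$$
whose abutment in degree $d+1$ is $H^{d+1}_\infty(X,a^*\shP_y)$.

By Lemma \ref{coalgebra}, the $\shH^j$ are Frobenius modules, with $\shH^0=\O_A$ and $\shH^1=\shV$. For $y\neq 0$ all points $p^ey$ are nonzero, so the terms $E_2^{i,0}$ vanish. By Lemma \ref{dimension bound}, the finitely many terms $E_2^{i,j}$ with $i<d$ and $j\leq d+1$ vanish for $y$ outside a closed set of dimension $<d$.

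For such $y\neq 0$, the only remaining term of total degree $d+1$ is $E_2^{d,1}$. The differentials ending there start at positions $(d-j,j)$ with $j\geq 2$. The only differential starting there ends at $(d+2,0)$. All of them vanish, so
$$
H^{d+1}_\infty(X,a^*\shP_y)=H^d_\infty(A,\shV\otimes\shP_y).
$$
The assertion now follows from Proposition \ref{stable module}.
\end{proof}

In particular, the last sentence of Theorem \ref{generic vanishing} fails without its hypothesis, even for the dualizing sheaves of smooth subvarieties:

\begin{corollary}
Suppose $g\geq 3$. There is a smooth projective threefold $X$ with finite Albanese morphism $a:X\to A$, which is a closed embedding for $g\geq 7$, such that the set
$$
\{y\in\hat A\mid \varprojlim_e H^1(A,F^e_*a_*\omega_X\otimes\shP_y)\neq 0\}
$$
has one-dimensional closure, but lies in no finite union of translates of proper abelian subvarieties.
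\end{corollary}

\begin{proof}
Let $Z_0$ be an irreducible curve contained in no translate of a proper abelian subvariety, for instance a general complete intersection of very ample divisors. Take $X$ as in Theorem \ref{stable main}. By Serre duality, the inverse limit is dual to $H^2_\infty(X,a^*\shP_{-y})$. So our set differs from $-Z$ by finitely many points.
\end{proof}

We close with an interpretation in \'etale cohomology. Let $Z_0$ be any irreducible curve, and $X$ the threefold of Theorem \ref{stable main}. Choose $q=p^{2\nu}$ as above, so large that $Z_0$ is defined over $\FF_q$. For $t\geq 1$, let $X_t\to X$ be the \'etale covering obtained by pulling back multiplication by $p^{\nu t}-1$ on $A$. The mod $p$ Betti numbers of these coverings count points on the curve $Z$:

\begin{corollary}
The difference $\dim H^2_{\text{\rm\'et}}(X_t,\FF_p)-\#Z(\FF_{q^t})$ is bounded as $t\to\infty$.
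\end{corollary}

\begin{proof}
The kernel of multiplication by $p^{\nu t}-1$ on $\hat A$ is $\hat A(\FF_{q^t})$. So the direct image of $\O_{X_t}$ on $X$ is the sum of the $a^*\shP_y$ with $y\in\hat A(\FF_{q^t})$, and Frobenius maps the summand for $y$ to the summand for $py$. By the Artin--Schreier sequence,
$$
\dim H^2_{\text{\'et}}(X_t,\FF_p)=\dim H^2_\infty(X_t,\O_{X_t})=\sum_{y\in\hat A(\FF_{q^t})}\dim H^2_\infty(X,a^*\shP_y).
$$
With finitely many exceptions $y$, which do not depend on $t$, the summand is $1$ for $y\in Z$ and $0$ for $y\notin Z$.
\end{proof}

\end{document}
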